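\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\title{Endomorphism Semigroups and Polynomial Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\CC}{{\mathbb C}}
\renewcommand{\AA}{{\mathbb A}}
\newcommand{\Aone}{{\mathbb A}^{1}}
\newcommand{\Pone}{{\mathbb P}^{1}}
\newcommand{\OOO}{\mathcal O}
\newcommand{\III}{\mathcal I}
\newcommand{\Xb}{\overline X}
\newcommand{\Zb}{\overline Z}
\newcommand{\Fpbar}{\overline{\FF}_{p}}
\newcommand{\simto}{\xrightarrow{\sim}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
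\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{abstract}
A quasi-affine variety which receives a non-constant morphism from the affine line is determined, up to a field isomorphism, by its semigroup of endomorphisms. The condition is sharp: every affine variety which receives no such morphism is a closed subvariety of a smooth irreducible affine variety which is not so determined. Both results hold over all algebraically closed fields. For the complement of a smooth ample divisor in characteristic zero, in dimension at least two, the condition is necessary and sufficient.
\end{abstract}

\maketitle

\subsection*{Introduction}
The self-morphisms of a variety $X$ form a semigroup $\End(X)$ under composition. How much of $X$ does this abstract semigroup remember? It always remembers the set of points, by an observation going back to \name{Schreier} \cite{Sch37}. It may remember nothing else, as happens when all endomorphisms other than the identity are constant.

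The question has a long history in complex analysis. \name{Hinkkanen} \cite{Hin92} treated the complex line, and \name{Eremenko} \cite{Ere93} the Riemann surfaces carrying a non-constant bounded holomorphic function. Bounded domains in $\CC^n$ were handled by \name{Merenkov} \cite{Mer02}, and $\CC^n$ itself by \name{Buzzard-Merenkov} \cite{BM03}. \name{Andrist} \cite{And11} recovered a Stein manifold from its endomorphisms when it contains a properly embedded $\CC$. Recently, \name{Andrist-Zwonek} \cite{AZ26} did the same when it retracts onto a properly embedded $\CC^*$.

In algebraic geometry, the strongest general result known to us is due to \name{Andrist-Kraft} \cite{AK14}: an affine variety with a closed subvariety isomorphic to $\Aone$ is determined by its endomorphisms, up to an automorphism of the base field. Their proof uses that such a line is a retract, so that all its translations and homotheties are induced by endomorphisms of the variety. This fails for a singular curve such as the nodal cubic, which has only finitely many automorphisms.

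\par\smallskip
We determine exactly which affine varieties can replace the line in this theorem. They are those which receive a non-constant morphism from $\Aone$, see Theorems~\ref{thm1} and~\ref{thm3}. The ambient variety only has to be quasi-affine, and there is a version without any affineness assumption (Theorem~\ref{thm2}).

\subsection*{The main results}
Throughout, $k$ and $k'$ are algebraically closed fields of any characteristic. Varieties are reduced and separated, possibly reducible, and defined over $k$ unless we say otherwise. We identify them with their sets of closed points. A {\it polynomial curve\/} in $X$ is the image of a non-constant morphism $\Aone\to X$.

If $Y$ is a $k'$-variety and $\sigma\colon k\simto k'$ a field isomorphism, then $Y_\sigma$ is the scheme $Y$ regarded as a $k$-variety by means of $\sigma$. It has the same points and endomorphisms as $Y$, and its regular functions are the $\sigma^{-1}\circ g$ with $g$ regular on $Y$.

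\begin{defn}
A variety $X$ is {\it characterized by its endomorphisms\/} if, for every $k'$ and every $k'$-variety $Y$ with $\End(X)\simeq\End(Y)$, we have $X\simeq Y_\sigma$ for some $\sigma\colon k\simto k'$.
\end{defn}

\begin{thm}\label{thm1}
Every quasi-affine variety which contains a polynomial curve is characterized by its endomorphisms.
\end{thm}

For example, this applies to singular polynomial curves, to quasi-affine varieties with a non-trivial action of the additive group, and to affine varieties with a $k^*$-action having a non-closed orbit.

As in \cite{And11,AK14}, a bijection $\phi\colon X\to Y$ is called {\it conjugating\/} if $\phi\End(X)\phi^{-1}\subseteq\End(Y)$, and {\it iso-conjugating\/} if equality holds. Every isomorphism $\Phi\colon\End(X)\simto\End(Y)$ comes from an iso-conjugating map. Indeed, the constant maps are the left zeros of the semigroup, so $\Phi$ restricts to a bijection $\phi\colon X\to Y$. Composing $f\in\End(X)$ with constant maps gives $\Phi(f)\circ\phi=\phi\circ f$. Theorem~\ref{thm1} is therefore contained in the following statement.

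\begin{thm}\label{thm2}
Let $X$ be any variety which admits a non-constant morphism $\Aone\to X$ and a dominant morphism $X\to\Aone$. Let $\phi\colon X\to Y$ be a conjugating map to a $k'$-variety. Then there is a field isomorphism $\sigma\colon k\simto k'$ with the following properties.
\begin{enumerate}
\item[(a)] $f\circ\phi^{-1}\in\OOO(Y_\sigma)$ for all $f\in\OOO(X)$.
\item[(b)] If $\phi$ is iso-conjugating, then it induces an isomorphism of $k$-algebras $\OOO(Y_\sigma)\simto\OOO(X)$.
\item[(c)] If $\phi$ is iso-conjugating and $X$ is quasi-affine, then $\phi\colon X\to Y_\sigma$ is an isomorphism of varieties.
\end{enumerate}
\end{thm}

We turn to the converse. Following \cite{AK14}, a variety is {\it endo-free\/} if every endomorphism is constant or the identity.

\begin{thm}\label{thm3}
For an affine variety $Z$ the following are equivalent.
\begin{enumerate}
\item[(i)] $Z$ contains a polynomial curve.
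\item[(ii)] Every quasi-affine variety with a closed subvariety isomorphic to $Z$ is characterized by its endomorphisms.
\item[(iii)] Every smooth irreducible affine variety with a closed subvariety isomorphic to $Z$ is characterized by its endomorphisms.
\end{enumerate}
If these conditions fail and $k$ is not algebraic over a finite field, then $Z$ has a closed embedding into a smooth irreducible affine variety which is endo-free.
\end{thm}

For a large class of varieties, which includes the complements of smooth hypersurfaces in $\PP^n$, the converse holds for each variety individually.

\begin{thm}\label{thm4}
Let $\Char k=0$. Let $\Xb$ be a smooth irreducible projective variety of dimension $n\geq2$, let $H\subset\Xb$ be a smooth ample divisor, and put $X:=\Xb\setminus H$. The following are equivalent.
\begin{enumerate}
\item[(i)] $X$ contains a polynomial curve.
\item[(ii)] $X$ is characterized by its endomorphisms.
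\item[(iii)] $X$ has infinitely many non-constant endomorphisms.
\end{enumerate}
\end{thm}

\begin{rem}
One cannot delete ``quasi-affine'' from Theorem~\ref{thm1}. A smooth projective complex curve $C$ of genus $\geq3$ without non-trivial automorphisms is endo-free. Hence the semigroup $\End(\Aone\times C)=\End(\Aone)\times\End(C)$ does not depend on $C$, up to isomorphism.
\end{rem}

\begin{rem}
Theorem~\ref{thm4} does not extend to all affine varieties, and we do not offer a criterion for each individual affine variety. For instance, $\CC^*$ is characterized among complex varieties. In fact, if $\End(Y)\simeq\End(\CC^*)$, then $Y$ inherits a group law whose translations are morphisms. Such a law is algebraic by \name{Palais} and \name{Magid} \cite{Pal78,Mag78}. Divisibility and the number of torsion points give $Y\simeq\CC^*\times\CC^r$, and $r=0$ because all non-constant endomorphisms are surjective (cf.\ \cite{AZ26} for the holomorphic case).
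\end{rem}

We begin with the converse statements. The proof of Theorem~\ref{thm2} occupies the last two sections and is independent of them.

\subsection*{Varieties with smooth boundary}
We say that an affine variety $X$ has {\it smooth boundary\/} if $X=\Xb\setminus H$, where $\Xb$ is smooth, irreducible and projective of dimension $n\geq 2$ and $H$ is a smooth irreducible divisor. The next lemma is in the spirit of the results of \name{Jelonek} and \name{Jelonek-Laso\'n} \cite{Jel93,JL18} on polynomial curves in the non-properness set of a polynomial map.

\begin{lem}\label{finite.lem}
Let $X$ be affine with smooth boundary, and let $W$ be an affine variety without polynomial curves. Then every non-constant morphism $f\colon X\to W$ is finite.
\end{lem}

\begin{proof}
Embed $W$ as a closed subset of $\AA^r$ and write $f=(f_1,\dots,f_r)$. Assume that $f$ is not finite, hence not proper. Then the closure of its graph in $\Xb\times W$ contains a point $(x,w)$ with $x\in H$. A curve through this point which meets the graph gives an arc $\xi\colon\Spec k[[t]]\to\Xb$ centered at $x$, with generic point in $X$, such that all $f_i\circ\xi$ lie in $k[[t]]$.

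Choose local coordinates $u,y=(y_1,\dots,y_{n-1})$ at $x$ with $H=\{u=0\}$, and write $\xi=(u(t),y(t))$. Let $d$ be the largest order of a pole of the $f_i$ along $H$. We have $d\geq1$, because $f$ is not constant. Thus $f_i=u^{-d}g_i$ with $g_i\in k[[u,y]]$, and $g_i(0,y)\neq0$ for some $i$. With new variables $z=(z_1,\dots,z_{n-1})$ put
$$
F_i(t,z):=u(t)^{-d}\,g_i\bigl(u(t),y(t)+z\bigr)=\sum_\alpha c_{i\alpha}(t)\,z^\alpha\ \in\ t^{-e}k[[t,z]],
$$
where $e:=d\cdot\ord u(t)>0$. The $F_i$ satisfy the equations of $W$. The coefficients $c_{i0}=f_i\circ\xi$ have no pole. Some $c_{i\alpha}$ does have a pole, since $t^eF_i$ reduces modulo $t$ to a non-zero multiple of $g_i(0,z)$. As $\ord c_{i\alpha}\geq-e$ for all $i$ and $\alpha$, the maximum
$$
\frac ab:=\max_{i,\ \alpha\neq0}\ \frac{-\ord c_{i\alpha}}{|\alpha|}
$$
is attained, with positive integers $a,b$. Therefore $F_i(\tau^b,\tau^as)\in k[s][[\tau]]$ for $s=(s_1,\dots,s_{n-1})$, and at least one of these series reduces modulo $\tau$ to a non-constant polynomial. The reductions define a non-constant morphism $\AA^{n-1}\to W$. Restricting it to a suitable line we find a polynomial curve in $W$, a contradiction.
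\end{proof}

\begin{lem}\label{pinch.lem}
Let $X$ be affine with smooth boundary and without polynomial curves. Assume that there is a non-empty finite set $\Sigma\subset X$ such that every $f\in\End(X)$ satisfies $f(\Sigma)\subseteq\Sigma$ or $df=0$. Then $X$ is not characterized by its endomorphisms.
\end{lem}

\begin{proof}
The subalgebra $A:=\{g\in\OOO(X)\mid dg_x=0\text{ for all }x\in\Sigma\}$ has finite positive codimension in $\OOO(X)$, and so it is finitely generated. It separates points and contains the square of the ideal of $\Sigma$. Hence $Y:=\Spec A$ is not normal, and $\nu\colon X\to Y$ is its normalization, which is bijective and an isomorphism outside $\Sigma$. By assumption $f^*(A)\subseteq A$ for all $f\in\End(X)$, i.e.\ $\nu$ is conjugating.

A non-constant morphism $\Aone\to Y$ would lift to $X$, so $Y$ has no polynomial curves. If $g\in\End(Y)$ is non-constant, then $g\circ\nu$ is finite by Lemma~\ref{finite.lem}, hence dominant, and therefore lifts to an endomorphism of $X$. Thus $\nu$ is iso-conjugating. But no $Y_\sigma$ is smooth.
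\end{proof}

\subsection*{Embeddings into endo-free varieties}

\begin{prop}\label{hull.prop}
Let $Z\subseteq\AA^m$ be a closed subvariety without polynomial curves, and let $n\geq2m+2$. Then $Z$ has a closed embedding into an $n$-dimensional affine variety $X$, with smooth boundary and without polynomial curves, such that $df=0$ for every endomorphism $f\neq\id$. If $k$ is not algebraic over a finite field, then $X$ can be chosen endo-free.
\end{prop}

\begin{proof}
Put $N:=2n+1$. For $g\geq3$ the curves without non-trivial automorphisms form a dense open subset of the moduli space $M_g$, in every characteristic (see \cite{Poo00}). Choose such smooth projective curves $C_1,\dots,C_N$ of pairwise different genera. If $\Char k=p>0$ and $k\neq\Fpbar$, choose them so that their moduli points are not algebraic over $\FF_p$. Let $J_i\supset C_i$ be the Jacobians, and put
$$
B:=C_1\times\dots\times C_N,\qquad P:=B\times\PP^m,\qquad c:=\dim P-n=N+m-n.
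$$
We write $\pi\colon P\to B$ and $p_i\colon P\to C_i$ for the projections and for their restrictions. Fix $b\in B$, embed $Z$ into $\{b\}\times\AA^m$ where $\AA^m=\{x_0\neq0\}\subseteq\PP^m$, and let $\Zb\subset P$ be the closure.

\par\smallskip
(a) {\it Construction of $X$.} Let $L$ be the square of an exterior product of very ample line bundles on the $C_i$, and put $M:=L\boxtimes\OOO(1)$. Consider the sections $\sum_{i=0}^m s_ix_i$ of $M$ with $s_i\in H^0(B,L)$ and $s_i(b)=0$ for $i>0$. They generate the $1$-jets of $M$ at every point outside $\pi^{-1}(b)$, and they restrict to $s_0(b)x_0$ on $\pi^{-1}(b)$. A general one therefore defines a smooth very ample divisor $D\subset P$ with $\Zb\setminus D=Z$.

For $e\gg0$ let $\Xb$ be the zero scheme of $c$ general elements of $V:=H^0(P,\III_{\Zb}\otimes M^e)$, and put $H:=\Xb\cap D$ and $X:=\Xb\setminus H$. Then $X$ is affine and contains $Z$ as a closed subvariety.

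We claim that $\Xb$ and $H$ are smooth of dimensions $n$ and $n-1$ (cf.\ \cite{KA79}). Outside $\Zb$ this is the usual dimension count, because $V$ generates the $1$-jets there. For $z\in\Zb$, the differentials at $z$ of the elements of $V$ include the conormal space of $\pi^{-1}(b)$. Hence they span a space of dimension $\geq N$ in $T_z^*P$, and of dimension $\geq N-1$ in $T^*_zD$ if $z\in D$. In such a space the linearly dependent $c$-tuples have codimension at least $N-c=n-m>\dim\Zb$. The claim follows.

The subschemes of length two which lie in a fiber of $\pi$ and avoid $\Zb$ form a family of dimension $\leq N+2m$. Each imposes $2c=N+2m+1$ independent conditions on $V^c$, so none of them lies in $\Xb$. Thus
\begin{equation}\label{inj.eq}
\pi\colon\Xb\setminus\Zb\to B\quad\text{is injective and has injective differentials.}
\end{equation}
A polynomial curve in $X$ lies in a fiber of $\pi$, hence in $Z$ by \eqref{inj.eq}. So there is none. We also note that $\Xb$, being an intersection of $c$ ample divisors, meets every non-empty closed subset of $P$ of codimension $\leq n$.

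\par\smallskip
(b) {\it Cohomology.} By the \name{K\"unneth} formula, $H^i(P,M^{-a})=0$ for $a>0$ and $i<n+c$. The \name{Koszul} resolution then gives $H^i(P,\III_{\Xb})=0$ for $i\leq n$. Hence $H^i(P,\OOO_P)\to H^i(\Xb,\OOO_{\Xb})$ is bijective for $i=0,1$. In particular, $\Xb$ is irreducible. So is its smooth ample divisor $H$, and $X$ has smooth boundary. In the same way, $R^ip_{j*}M^{-a}=0$ for $i<n+c-1$ gives $R^ip_{j*}\III_{\Xb}=0$ for $i\leq n-1$, and so $p_{j*}\OOO_{\Xb}=\OOO_{C_j}$.

The homomorphism from the abelian variety $\Pic^0_P=\prod J_j$ to $\Pic^0_{\Xb}$ is bijective on tangent spaces, hence an isogeny onto $(\Pic^0_{\Xb})_{\mathrm{red}}$. By duality, $\Alb(\Xb)\to\Alb(P)=\prod J_j$ is an isogeny.

\par\smallskip
(c) {\it Every non-constant morphism $g\colon X\to C_i$ has the form $h\circ p_j$ with a morphism $h\colon C_j\to C_i$.} Since $C_i\subset J_i$, the map $g$ extends to $\Xb$. By (b) there are an integer $a\geq1$ and morphisms $\alpha_j\colon C_j\to J_i$ such that $[a]\circ g$ is the restriction of $\alpha:=\sum_j\alpha_j\circ p_j\colon P\to J_i$. Here $[a]$ denotes multiplication by $a$. Thus $\alpha(\Xb)$ is the curve $C':=[a](C_i)$.

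If $\dim\alpha(P)\geq2$, then two general hyperplane sections of $\alpha(P)$ have a non-empty intersection which avoids $C'$. Its preimage in $P$ has codimension $\leq2$ and avoids $\Xb$, contradicting (a). Hence $\alpha(P)=C'$. If two of the maps, $\alpha_j$ and $\alpha_l$, were non-constant, then $C'$ would be stable under translation by all $\alpha_l(y)-\alpha_l(y')$, and so would be a translate of an elliptic curve. This is impossible, because the differences of points of $C'$ generate $J_i$. So $[a]\circ g$ is constant on the fibers of some $p_j\colon\Xb\to C_j$. These fibers are connected, hence $g$ is constant on them as well. The assertion now follows from $p_{j*}\OOO_{\Xb}=\OOO_{C_j}$.

\par\smallskip
(d) {\it Endomorphisms.} Let $f\in\End(X)$ be non-constant. It is finite and surjective by Lemma~\ref{finite.lem}, and (c) gives $p_i\circ f=h_i\circ p_{\tau(i)}$ with non-constant $h_i\colon C_{\tau(i)}\to C_i$. For $|I|\leq n$ the projection $p_I\colon X\to\prod_{i\in I}C_i$ is dominant by (a). The case $|I|=2$ shows that $\tau$ is injective. The genus of $C_{\tau(i)}$ is at least that of $C_i$, and the genera are distinct, so $\tau=\id$.

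For $|I|=n$ the map $p_I$ is generically finite, and therefore $\deg f=\prod_{i\in I}\deg h_i$. As $N>n$, all $h_i$ have the same degree $q$.

If $q=1$, then all $h_i$ are the identity. So $\pi\circ f=\pi$, and $f=\id$ by \eqref{inj.eq}. Let $q>1$. By the \name{Hurwitz} formula, $\Char k=p>0$, the degree $q$ is a power of $p$, and $h_i$ is the Frobenius morphism $C_i\to C_i^{(q)}$ followed by an isomorphism. The moduli point of $C_i$ is then defined over $\FF_q$, and so $k=\Fpbar$ by our choice of the curves. Moreover, $dh_i=0$ for all $i$. Hence $d(\pi\circ f)=0$, and \eqref{inj.eq} shows that $df$ vanishes on a dense open set, thus everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Theorem~\ref{thm1} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. If (i) fails, then Lemma~\ref{pinch.lem} applies to the variety $X$ of Proposition~\ref{hull.prop}, with $\Sigma$ any point, and so (iii) fails. The last assertion is part of the proposition.
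\end{proof}

\begin{rem}
For $m=0$ and $k\neq\Fpbar$ we obtain smooth endo-free affine varieties of every dimension $n\geq2$. Their existence is stated in \cite[Proposition~1]{AK14}. However, the examples of dimension $\geq2$ in the arXiv version of that paper are products of curves, which have the endomorphisms $(x_1,x_2,\dots)\mapsto(a,x_2,\dots)$. Proposition~\ref{hull.prop} supplies a proof of that statement.
\end{rem}

\subsection*{Complements of smooth ample divisors}

\begin{proof}[Proof of Theorem~\ref{thm4}]
If $\gamma\colon\Aone\to X$ is non-constant, then (ii) holds by Theorem~\ref{thm1}, and the maps $\gamma\circ g$ with $g\in\OOO(X)$ give (iii). Assume now that $X$ has no polynomial curves. Since $H$ is connected, $X$ has smooth boundary. We will show that the non-constant endomorphisms form a finite group. Then (iii) fails, and so does (ii), by Lemma~\ref{pinch.lem} applied to an orbit $\Sigma$ of this group.

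\par\smallskip
(a) {\it $H$ is not uniruled.} We use a known deformation argument, cf.\ \cite{KMc99,CZ19}. If $H$ is uniruled, then it carries a non-constant free rational curve $c\colon\Pone\to H$, and $\Mor(\Pone,H)$ has dimension $-K_H\cdot c+n-1$ at $c$. Put $\mu:=H\cdot c>0$. The dimension of $\Mor(\Pone,\Xb)$ at $c$ is at least
$$
-K_{\Xb}\cdot c+n=-K_H\cdot c+\mu+n
$$
(see \cite[II.1.7 and IV.1.9]{Kol96}). Near $c$, consider the maps $c'$ which pull back a local equation of $H$ to a function vanishing to order $\geq\mu$ at $\infty$. This locus contains $c$ and is defined by $\mu$ equations, so its dimension at $c$ exceeds that of $\Mor(\Pone,H)$. Hence it contains a $c'$ with $H\cdot c'=\mu$ whose image is not in $H$. Then $c'^{-1}(H)=\{\infty\}$, and $c'(\Aone)$ is a polynomial curve in $X$, a contradiction.

\par\smallskip
(b) {\it Every non-constant $f\in\End(X)$ extends to $\Xb$, and $f^*H=dH$ for some $d\geq1$.} Choose a sequence $\alpha\colon\Gamma\to\Xb$ of blow-ups with smooth centers over $H$ such that $\beta:=f\circ\alpha$ is a morphism $\Gamma\to\Xb$. Since $f$ is finite (Lemma~\ref{finite.lem}), $\beta$ is generically finite and $\beta^{-1}(H)=\alpha^{-1}(H)$. Thus
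$$
\beta^*H=d\,\alpha^*H-E
$$
with $d\geq1$ and $E$ exceptional for $\alpha$. The components of $E$ are uniruled and are mapped into $H$ by $\beta$. By (a), they are contracted by $\beta$ as well.

The negativity lemma \cite[Lemma~3.39]{KM98} says that if a divisor is exceptional and relatively nef for a proper birational morphism of normal varieties, then its negative is effective. Now $-E$ is nef relative to $\alpha$, and $E$ is nef relative to the birational part of the Stein factorization of $\beta$. Hence $E=0$. As $H$ is ample, $\beta$ contracts the fibers of $\alpha$, and so $f$ extends. The extension satisfies $f^*H=dH$ and is therefore finite of degree $d^n$.

\par\smallskip
(c) {\it We have $d=1$.} Assume that $d>1$ and put $\Delta:=K_{\Xb}+H$. The ramification formula reads $\Delta\sim f^*\Delta+R$, where $R\geq0$ is the closure of the ramification divisor of $f|_X$. By the projection formula,
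$$
R\cdot H^{n-1}=(1-d)\,\Delta\cdot H^{n-1}.
$$
On the other hand $\Delta\cdot H^{n-1}=K_H\cdot(H|_H)^{n-2}\geq0$, because otherwise $H$ would be uniruled by \name{Miyaoka-Mori} \cite{MM86}. It follows that $R=0$ and $\Delta\cdot H^{n-1}=0$. From $f^*\Delta\sim\Delta$ we get $d^{n-2}\Delta^2\cdot H^{n-2}=d^n\Delta^2\cdot H^{n-2}$, and so $\Delta^2\cdot H^{n-2}=0$. By the \name{Hodge} index theorem, $\Delta$ is numerically trivial. Thus $\Xb$ is a Fano variety and $K_H$ is numerically trivial. In particular, $f|_H\colon H\to H$ is \'etale of degree $d^{n-1}>1$.

For $n\geq3$ this is impossible, since Fano varieties are simply connected and hence, by the \name{Lefschetz} theorem, so is $H$. For $n=2$, the curve $H$ is elliptic and $\Xb$ is a del Pezzo surface, so the Euler characteristic $\chi(X)=\chi(\Xb)$ is positive. But $f|_X$ is finite and \'etale of degree $d^2$, which forces $\chi(X)=0$.

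\par\smallskip
(d) By (b) and (c), the non-constant endomorphisms of $X$ form the group $G$ of automorphisms of $\Xb$ preserving $H$. It is a linear algebraic group, because $H$ is ample. If $G$ is infinite, it contains the additive or the multiplicative group. In the first case a non-trivial orbit in $X$ is a polynomial curve. In the second case $k^*$ acts trivially on $H$, by (a). Embed $\Xb$ equivariantly into a projective space. Being connected, $H$ lies in a single projectivized weight space, whereas the two limit points of a non-trivial orbit lie in different ones. So a non-trivial orbit in $X$ has a limit point in $X$, and again we find a polynomial curve. Hence $G$ is finite.
\end{proof}

\subsection*{Recovering the field}
Call a morphism $\gamma\colon\Aone\to X$ a {\it parametrization\/} if it is birational onto the closure of its image. A variety containing a polynomial curve admits a parametrization, since the normalization of the closure of the curve is $\Aone$ or $\Pone$.

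\begin{prop}\label{field.prop}
Let $\phi\colon X\to Y$ be as in Theorem~\ref{thm2}, and let $\gamma\colon\Aone\to X$ be a parametrization. Then there is a field isomorphism $\sigma\colon k\simto k'$ such that $\phi\circ\gamma\circ\sigma^{-1}\colon\Aone_{k'}\to Y$ is a parametrization.
\end{prop}

The polynomials $h\in k[t]$ do not act on the image of $\gamma$, and at the outset we do not even know that $\phi$ sends this image to a curve. In steps (a) and (b) we construct, on the set $k$, a smooth $k'$-structure for which all polynomials are morphisms. Steps (c) and (d) then follow the proof of \cite[Proposition~2]{AK14}. In particular, the use of purity is due to \name{Andrist-Kraft}.

\begin{proof}
Let $r\colon X\to\Aone$ be dominant. We may assume that $r$ is surjective: replace it by $(r-a)^j$, with $a$ in the image and $j$ large and invertible in $k$. Consider the maps of sets
$$
\eps:=\phi\circ\gamma\colon k\to Y\qquad\text{and}\qquad\rho:=r\circ\phi^{-1}\colon Y\to k.
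$$
For $h\in k[t]$, the map $F_h:=\eps\circ h\circ\rho$ is the conjugate of $\gamma\circ h\circ r$, hence an endomorphism of $Y$. For a finite set $S\subset k[t]$ put
$$
\eps_S:=(\eps\circ h)_{h\in S}\colon k\to Y^S,\qquad F_S:=\eps_S\circ\rho\colon Y\to Y^S.
$$
Then $F_S$ is a morphism, and so $E_S:=\eps_S(k)=F_S(Y)$ is constructible. We have $\gamma^{-1}(\gamma(a))=\{a\}$ for all but finitely many $a\in k$. Therefore $\eps_{S_0}$ is injective for $S_0:=\{t,t+c\}$ with general $c$, and so is $\eps_S$ for every $S\supseteq S_0$.

\par\smallskip
(a) {\it There are a finite set $S\supseteq S_0$ and a smooth irreducible locally closed subvariety $U\subseteq Y^S$ of positive dimension such that $U$ is an open subset of $E_S$ and $\eps\circ h\circ\eps_S^{-1}\colon U\to Y$ is a morphism for all $h\in k[t]$.}

The infinite constructible set $E_{S_0}$ contains an irreducible set $U_0$ of positive dimension which is open in the closure of $E_{S_0}$. Let $W$ be an irreducible component of $F_{S_0}^{-1}(U_0)$ dominating $U_0$. For $S\supseteq S_0$ let $K_S\subseteq k'(W)$ be the function field of $\overline{F_S(W)}$. The directed union of the $K_S$ is a subextension of $k'(W)/k'$, hence finitely generated, hence equal to one of the $K_S$. Fix such an $S$.

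By generic flatness there are a smooth dense open set $U\subseteq\overline{F_S(W)}$ and an open set $W'\subseteq W$ such that $F_S\colon W'\to U$ is flat and surjective. The projection $E_S\to E_{S_0}$ is a continuous bijection, and the image of $U$ contains a non-empty open subset of $U_0$. Replacing $U$ by the preimage of this subset, and shrinking $W'$ accordingly, we achieve that $U$ is open in $E_S$.

Let $h\in k[t]$ and $G:=\eps\circ h\circ\eps_S^{-1}\colon U\to Y$, so that $G\circ F_S=F_h$ on $W'$. Since $W'\to U$ is open and surjective, $G$ is continuous. Let $w\in W'$, put $u:=F_S(w)$, and let $g$ be regular near $G(u)$. Then $g\circ F_h$ lies in $\OOO_{W,w}$ and in $K_{S\cup\{h\}}=K_S=k'(U)$. By faithful flatness, $\OOO_{W,w}\cap k'(U)=\OOO_{U,u}$. Hence $g\circ G$ is regular at $u$, and $G$ is a morphism.

\par\smallskip
(b) We identify $k$ with $E_S$, so that $U$ becomes a subset of $k$. By (a), applied to the polynomials $s\circ h$ with $s\in S$, every $h\in k[t]$ defines a morphism $U\to Y^S$ with values in $E_S$. Consequently $U\cap h^{-1}(U)$ is open in $U$, and $h\colon U\cap h^{-1}(U)\to U$ is a morphism.

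Now give each translate $U+a\subseteq k$, $a\in k$, the structure of a $k'$-variety transported from $U$. Applying the above to translations, we see that these charts glue to a smooth scheme $T$, locally of finite type over $k'$, whose set of closed points is $k$. Applying it to the polynomials $h(t+a)-b$, we see that every $h\in k[t]$ is an endomorphism of $T$. By (a), the maps $\eps\colon T\to Y$ and $\eps_S\colon T\to Y^S$ are morphisms. As $\eps_S$ is injective, $T$ is separated. Finally, the automorphisms $t\mapsto at+b$ act doubly transitively on the closed points, and every connected component of $T$ has more than one closed point. So $T$ is connected, hence irreducible.

\par\smallskip
(c) {\it $T$ is a curve.} Let $\ell$ be a prime which is invertible in $k$ and in $k'$. The fibers of $\lambda\colon T\to T$, $t\mapsto t^\ell$, are the orbits of the group $\mu_\ell\subset k^*$ of $\ell$th roots of unity. Let $K'$ be the separable closure of $K:=\lambda^*k'(T)$ in $k'(T)$. Then $[K':K]=\ell$. The group $\mu_\ell$ acts faithfully on $K'$, because $k'(T)/K'$ is purely inseparable. So $K'/K$ is Galois with group $\mu_\ell$.

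Choose affine neighborhoods $T_0,T_1$ of $0$ such that $T_0$ is $\mu_\ell$-stable and $\lambda(T_0)\subseteq T_1$. Let $T'$ be the normalization of $T_1$ in $K'$. By \name{Zariski}'s Main Theorem, the equivariant morphism $T_0\to T'$ is a homeomorphism onto an open subset. Hence the image of $0$ is an isolated fixed point of $\mu_\ell$, that is, an isolated point of the locus where $T'\to T'/\mu_\ell=T_1$ is not \'etale. For a finite separable covering of a smooth variety by a normal variety, this locus has pure codimension one (\name{Zariski-Nagata}, see \cite[X.3.1]{SGA1}). Thus $\dim T=1$.

\par\smallskip
(d) Being separated, $T$ is open in its smooth projective model $\overline T$. The infinite group $k^*$ acts faithfully on $\overline T$ and fixes $0$, so $\overline T\simeq\Pone_{k'}$. Since $k^*$ is divisible, it fixes the finite set $\overline T\setminus T$ pointwise, and this set has therefore at most one element. It is not empty, because $\mu_\ell$ has two fixed points on $\Pone_{k'}$ and only one on $T$. So there is an isomorphism $\sigma\colon T\simto\Aone_{k'}$ with $\sigma(0)=0$ and $\sigma(1)=1$.

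Let $a\in k^*$. In the coordinate $\sigma$, the automorphism $t\mapsto at$ fixes $0$ and sends $1$ to $\sigma(a)$, so it is multiplication by $\sigma(a)$. The automorphism $t\mapsto t+a$ has no fixed point and sends $0$ to $\sigma(a)$, so it is translation by $\sigma(a)$. Hence $\sigma\colon k\to k'$ is a field isomorphism.

The morphism $\eps\circ\sigma^{-1}\colon\Aone_{k'}\to Y$ is injective outside a finite set. It is therefore of the form $z\mapsto\delta(z^q)$, where $\delta$ is a parametrization and $q$ is $1$ or a power of the characteristic. We conclude by replacing $\sigma$ with $a\mapsto\sigma(a)^q$.
\end{proof}

\subsection*{Proof of the main result}
A parametrization need not be an embedding, but its translates still detect regular functions.

\begin{lem}\label{test.lem}
Let $\gamma\colon\Aone\to X$ be a parametrization, and let $u$ be a $k$-valued function on a variety $W$. If $\gamma\circ(u+c)\colon W\to X$ is a morphism for every $c\in k$, then $u$ is regular.
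\end{lem}

\begin{proof}
There is a dense open subset $C$ of the curve $\overline{\gamma(\Aone)}$ such that $\gamma$ induces an isomorphism $V:=\gamma^{-1}(C)\simto C$. Given $w\in W$, choose $c$ with $u(w)+c\in V$. The preimage of $C$ under $\gamma\circ(u+c)$ is an open neighborhood of $w$, and on it $u+c=(\gamma|_V)^{-1}\circ\bigl(\gamma\circ(u+c)\bigr)$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Choose a parametrization $\gamma\colon\Aone\to X$, and let $\sigma$ and $\delta:=\phi\circ\gamma\circ\sigma^{-1}$ be given by Proposition~\ref{field.prop}. Replacing $Y$ with $Y_\sigma$, we may assume that $k'=k$ and that $\delta=\phi\circ\gamma$ is a parametrization.

(a) For $f\in\OOO(X)$ and $c\in k$ we have
$$
\delta\circ(f\circ\phi^{-1}+c)=\phi\circ\bigl(\gamma\circ(f+c)\bigr)\circ\phi^{-1}\in\End(Y).
$$
By Lemma~\ref{test.lem}, $f\circ\phi^{-1}$ is regular.

(b) If $\phi$ is iso-conjugating, then for $g\in\OOO(Y)$ and $c\in k$ we also have
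$$
\gamma\circ(g\circ\phi+c)=\phi^{-1}\circ\bigl(\delta\circ(g+c)\bigr)\circ\phi\in\End(X).
$$
So $g\circ\phi$ is regular, and $\phi^*\colon\OOO(Y)\to\OOO(X)$ is an isomorphism.

(c) Embed $X$ as a locally closed subvariety of some $\AA^m$. By (a), applied to the coordinate functions, $\phi^{-1}\colon Y\to X\subseteq\AA^m$ is an injective morphism. By \name{Zariski}'s Main Theorem, $Y$ is open in a variety which is finite over $\AA^m$. Hence $Y$ is also locally closed in an affine space. Applying (b) to its coordinate functions, we see that $\phi$ is a morphism as well.
\end{proof}

\begin{thebibliography}{KMc99}

\bibitem[And11]{And11}
Rafael~B. Andrist, \emph{Stein spaces characterized by their endomorphisms}, Trans. Amer. Math. Soc. \textbf{363} (2011), 2341--2355.

\bibitem[AK14]{AK14}
Rafael~B. Andrist and Hanspeter Kraft, \emph{Varieties characterized by their endomorphisms}, Math. Res. Lett. \textbf{21} (2014), 225--233; arXiv:1309.0030.

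\bibitem[AZ26]{AZ26}
Rafael~B. Andrist and W{\l}odzimierz Zwonek, \emph{Reinhardt domains determined by their endomorphisms}, arXiv:2604.19364 (2026).

\bibitem[BM03]{BM03}
Gregery~T. Buzzard and Sergei Merenkov, \emph{Maps conjugating holomorphic maps in $\CC^n$}, Indiana Univ. Math. J. \textbf{52} (2003), 1135--1146.

\bibitem[CZ19]{CZ19}
Qile Chen and Yi Zhu, \emph{$\Aone$-curves on log smooth varieties}, J. Reine Angew. Math. \textbf{756} (2019), 1--35.

\bibitem[Ere93]{Ere93}
Alexandre Eremenko, \emph{On the characterization of a Riemann surface by its semigroup of endomorphisms}, Trans. Amer. Math. Soc. \textbf{338} (1993), 123--131.

\bibitem[Hin92]{Hin92}
Aimo Hinkkanen, \emph{Functions conjugating entire functions to entire functions and semigroups of analytic endomorphisms}, Complex Variables Theory Appl. \textbf{18} (1992), 149--154.

\bibitem[Jel93]{Jel93}
Zbigniew Jelonek, \emph{The set of points at which a polynomial map is not proper}, Ann. Polon. Math. \textbf{58} (1993), 259--266.

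\bibitem[JL18]{JL18}
Zbigniew Jelonek and Micha{\l} Laso\'n, \emph{Quantitative properties of the non-properness set of a polynomial map}, Manuscripta Math. \textbf{156} (2018), 383--397.

\bibitem[KMc99]{KMc99}
Se\'an Keel and James McKernan, \emph{Rational curves on quasi-projective surfaces}, Mem. Amer. Math. Soc. \textbf{140} (1999), no.~669.

\bibitem[KA79]{KA79}
Steven~L. Kleiman and Allen~B. Altman, \emph{Bertini theorems for hypersurface sections containing a subscheme}, Comm. Algebra \textbf{7} (1979), 775--790.

\bibitem[Kol96]{Kol96}
J\'anos Koll\'ar, \emph{Rational curves on algebraic varieties}, Ergeb. Math. Grenzgeb. (3), vol.~32, Springer-Verlag, Berlin, 1996.

\bibitem[KM98]{KM98}
J\'anos Koll\'ar and Shigefumi Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics, vol.~134, Cambridge University Press, 1998.

\bibitem[Mag78]{Mag78}
Andy~R. Magid, \emph{Separately algebraic group laws}, Amer. J. Math. \textbf{100} (1978), 407--409.

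\bibitem[Mer02]{Mer02}
Sergei Merenkov, \emph{Equivalence of domains with isomorphic semigroups of endomorphisms}, Proc. Amer. Math. Soc. \textbf{130} (2002), 1743--1753.

\bibitem[MM86]{MM86}
Yoichi Miyaoka and Shigefumi Mori, \emph{A numerical criterion for uniruledness}, Ann. of Math. (2) \textbf{124} (1986), 65--69.

\bibitem[Pal78]{Pal78}
Richard~S. Palais, \emph{Some analogues of Hartogs' theorem in an algebraic setting}, Amer. J. Math. \textbf{100} (1978), 387--405.

\bibitem[Poo00]{Poo00}
Bjorn Poonen, \emph{Varieties without extra automorphisms. I. Curves}, Math. Res. Lett. \textbf{7} (2000), 67--76.

\bibitem[Sch37]{Sch37}
J\'ozef Schreier, \emph{\"Uber Abbildungen einer abstrakten Menge auf ihre Teilmengen}, Fund. Math. \textbf{28} (1937), 261--264.

\bibitem[SGA1]{SGA1}
Alexander Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Mathematics, vol.~224, Springer-Verlag, Berlin, 1971.

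\end{thebibliography}

\end{document}
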